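\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb Z}\def\P{\mathbb P}\def\Db{\mathcal D^b}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cP{\mathcal P}
\def\rM{\mathrm M}\def\rN{\mathrm N}\def\rB{\mathrm B}\def\rG{\mathrm G}
\def\md{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\rk}{rk}
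\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}

\title{Special Brauer classes and derived categories of toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(X,\beta)$, with $X$ a projective toric surface and $\beta$ a Brauer
class, whose twisted derived category has a semiorthogonal decomposition into derived categories
of local finite-dimensional algebras. Karmazyn, Kuznetsov and Shinder showed that $\beta$ must
generate $\Br(X)$, constructed decompositions for certain generators attached to the rays of the
fan, and asked about the other generators. We prove that no other generator admits such a
decomposition.

We also prove that for $\Br(X)\ne0$ the only local algebras that occur are the Kalck--Karmazyn
algebras of the fixed points. Both results come from a rigidity theorem for non-Gorenstein cyclic
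quotient singularities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $X$ be a normal projective toric surface over an algebraically closed field $\Bbbk$ of
characteristic zero. We ask for which $\beta\in\Br(X)$ there is a semiorthogonal decomposition
\begin{equation}\label{eq:main}
\Db(X,\beta)=\langle \Db(K_1\md),\dots,\Db(K_s\md)\rangle
\end{equation}
with local finite-dimensional algebras $K_j$.

Karmazyn, Kuznetsov and Shinder~\cite{KKS} found a necessary condition and a sufficient one.
The necessary condition is that $\beta$ generates the cyclic group $\Br(X)$. For the sufficient
one, each ray $v_i$ of the fan gives two generators $\pm\varepsilon_i$, which we call
{\sf special}. By~\cite[Theorem~5.9]{KKS}, which extends examples of Kawamata~\cite{Kaw}, a special
class admits~\eqref{eq:main}, the $K_j$ being the Kalck--Karmazyn algebras $K(r,a)$ of~\cite{KK}
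attached to the fixed points. Whether every generator admits such a decomposition is asked
in~\cite[Section~1.4]{KKS}.

Later work has studied deformations of these decompositions~\cite{TU,LT}, analogues in higher
dimension~\cite{KS,KP}, and obstructions coming from K-theory and singularity
categories~\cite{KPS,KKP}. Twisted decompositions of some log del Pezzo surfaces with Brauer
group $\Z/3$ appear in~\cite{GS}. To our knowledge the question has remained open. Note that the
Grothendieck group of $\Db(X,\beta)$ and its local structure are the same for all generators.

\subsection{Classification}

Our first result turns~\cite[Theorem~5.9]{KKS} into a criterion.

\begin{theorem}\label{thm:A}
Let $X$ be a projective toric surface and $\beta\in\Br(X)$. A decomposition~\eqref{eq:main} with
local finite-dimensional algebras exists if and only if $\beta$ is special.
\end{theorem}

The special classes can be read off the fan. If $d=|\Br(X)|$, then $v_i\equiv\lambda_iv_1$
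modulo~$d$ for units $\lambda_i\in\Z/d$, and the special classes are
$\pm\lambda_i^{-1}\varepsilon_1$. For example, the quotient of $\P^1\times\P^1$ by the diagonal
action of $\mu_5$ has Brauer group $\Z/5$, and exactly two of its four generators
admit~\eqref{eq:main}. So the question has a negative answer, even if arbitrary local algebras
are allowed.

\subsection{Rigidity of the components}

The decompositions in~\cite{KKS} are built from line bundles on the minimal resolution. An
arbitrary decomposition comes with no such description, so we have to recover the local form
of its generators. This can be done one component at a time. Let $C_i$ be the divisor of the ray $v_i$,
and let $U_i$ be the affine chart of the fixed point $p_i=C_i\cap C_{i+1}$. Every Brauer class of
$X$ is trivial on~$U_i$.

\begin{theorem}\label{thm:B}
Let $\beta$ be a generator of $\Br(X)\ne0$. Suppose that
$\Db(X,\beta)=\langle\cB,\cA,\cC\rangle$, where $\cA\simeq\Db(K\md)$ for a local
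finite-dimensional algebra $K$, and $\cB$, $\cC$ are arbitrary. Then $\cA$ determines a fixed
point $p_i$, say of type $\frac1r(1,a)$, with the following properties.
\begin{enumerate}
\item The algebra $K$ is isomorphic to $K(r,a)$ or to its opposite.
\item If $p_i$ is not Gorenstein, the object of $\cA$ corresponding to the simple $K$-module
restricts on $U_i$ to a shift of $\cO(-C_i)$ or of $\cO(-C_{i+1})$.
\end{enumerate}
In a decomposition~\eqref{eq:main} this gives a bijection between components and fixed points.
\end{theorem}

To prove this we make the component equivariant for the torus and restrict it to~$U_i$. We then
use two one-parameter subgroups that act on $U_i$ with weights of both signs, and study the
highest and lowest weight pieces of the generator modulo a regular sequence. When $p_i$ is not
Gorenstein, these pieces cannot be perfect complexes. This leaves so little room for the other
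weights that the generator must be a sheaf of rank one.

For non-local algebras we obtain only a partial result, Corollary~\ref{cor:nonlocal}. In
particular, we do not decide whether $\Db(X,\beta)$ can have a tilting object when $\beta$ is not
special.

\subsubsection*{Structure of the paper}

Section~\ref{sec:toric} describes the special classes and attaches a fixed point to a component.
Section~\ref{sec:local} contains the local rigidity result, Theorem~\ref{thm:local}.
In Section~\ref{sec:application} we deduce Theorems~\ref{thm:A} and~\ref{thm:B} and give examples.

\subsubsection*{Notation and conventions}

Modules are right modules, and functors between derived categories are derived. Equivalences are
$\Bbbk$-linear and triangulated. We assume neither that they lift to enhancements nor that
semiorthogonal components are admissible. We write $(-)^*$ for the $\Bbbk$-linear dual. A complex
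of free modules over a local or graded local ring is {\sf minimal} if its differential vanishes
modulo the maximal ideal.

\section{Twisted derived categories of toric surfaces}\label{sec:toric}

In this section we collect the global facts that we need. The main one is
Proposition~\ref{prop:point}.

\subsection{Special Brauer classes}

Let $T$ be the torus of $X$, with character lattice $\rM$ and dual lattice $\rN$. Let
$v_1,\dots,v_n\in\rN$ be the primitive ray generators in counterclockwise order, and put
$r_i=\det(v_i,v_{i+1})$. Then $\Pic(U_i)=0$, the group $\Cl(U_i)\cong\Z/r_i$ is generated by
$[C_i]$, and the canonical class of $U_i$ is $-[C_i]-[C_{i+1}]$. The group $\Br(X)$ is cyclic of
order $d=\gcd(r_1,\dots,r_n)$, see~\cite[Lemma~5.1]{KKS}.

Let $\pi\colon\widetilde X\to X$ be the minimal resolution. If a vector bundle $\widetilde\cV$
restricts to a sum of copies of $\cO_E(b_E)$ on each exceptional curve $E$, then
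$\pi_*\mathcal End(\widetilde\cV)$ is an Azumaya algebra. By~\cite[Proposition~4.9]{KKS} this
identifies $\Br(X)$ with the group of collections $(b_E)$ modulo the degrees of line bundles on
$\widetilde X$. Such a collection is an element of $\bigoplus\Pic(\pi^{-1}U_i)$. Dividing by the
classes of the exceptional curves, we get an exact sequence
\begin{equation}\label{eq:br}
\Cl(X)\xrightarrow{\ \res\ }\bigoplus_{i=1}^n\Cl(U_i)\xrightarrow{\ \rB\ }\Br(X)\to0.
\end{equation}

\begin{definition}
Let $\varepsilon_i$ be the image of $[C_i]\in\Cl(U_i)$ under $\rB$. The classes
$\pm\varepsilon_i$ are called {\sf special}.
\end{definition}

Since $\rB(\res C_{i+1})=0$, the image of $[C_{i+1}]\in\Cl(U_i)$ is $-\varepsilon_{i+1}$. In
particular, the class in~\cite[Theorem~5.9]{KKS} is $-\varepsilon_1$. Changing the first ray and
the orientation gives all the special classes, see~\cite[Section~5.5]{KKS}. So every special class
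admits~\eqref{eq:main}.

By~\cite[Propositions~4.15 and~4.17]{KKS}, the Grothendieck group $\rG_0(X,\beta)$ of
$\Db(X,\beta)$ is finitely generated of rank $n$, and it is free if and only if $\beta$ generates
$\Br(X)$. In particular, each $\varepsilon_i$ is a generator.

\begin{lemma}\label{lem:special}
$(i)$ There are $\lambda_i\in(\Z/d)^\times$ with $v_i\equiv\lambda_iv_1$ modulo $d\rN$, and
$\varepsilon_i=\lambda_i^{-1}\varepsilon_1$.

\noindent$(ii)$ If $X$ is Gorenstein, then $d\le3$, so every generator of $\Br(X)$ is special.
\end{lemma}

\begin{proof}
$(i)$ The $\lambda_i$ exist because the $v_i$ are primitive and $d$ divides each $r_i$. For
$m\in\rM$ we have $\langle m,v_i\rangle[C_i]+\langle m,v_{i+1}\rangle[C_{i+1}]=0$ in $\Cl(U_i)$.
Hence $\langle m,v_i\rangle\varepsilon_i$ does not depend on $i$. Now take $m$ with
$\langle m,v_1\rangle=1$.

$(ii)$ In this case $v_{i+1}=v_i+r_ie_i$ with $e_i\in\rN$ and $\det(v_i,e_i)=1$. The vectors
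$v_i+jde_i$, $0\le j<r_i/d$, define a smooth complete fan in the lattice $\Z v_1+d\rN$. All of them
are congruent to $v_1$ modulo $d\rN$. If $u$ is one of them and $E$ is the corresponding curve,
the two neighbours of $u$ add up to $-(E^2)u$. So $d$ divides $E^2+2$. Every smooth projective
toric surface has an invariant curve with $E^2\in\{-1,0,1\}$, whence $d\le3$.
\end{proof}

\subsection{Equivariant structures}

The next lemma is a version of the known fact that rigid objects are equivariant,
cf.~\cite{Pol}. We include a proof because our objects need not be perfect.

\begin{lemma}\label{lem:equivariant}
Let $\cR$ be a $T$-equivariant Azumaya algebra on a projective $T$-variety~$Z$. Let
$P\in\Db(Z,\cR)$ be such that $\End(P)$ is local and $\Ext^j(P,P)=0$ for $j\ne0$. Then $P$ is
isomorphic to a bounded complex of equivariant coherent $\cR$-modules.
\end{lemma}

\begin{proof}
Let $\mathrm{pr},\mathrm{act}\colon T\times Z\to Z$ be the projection and the action. Then
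$Q=\mathrm{pr}_*\mathrm{act}^*P$ is a bounded complex of equivariant quasi-coherent modules, and
evaluation at $1\in T$ gives a map $Q\to P$. The complex
$\RHom(P,Q)=\RHom(\mathrm{pr}^*P,\mathrm{act}^*P)$ has finitely generated cohomology modules over
$\Bbbk[T]$, and its derived fibre at $1$ is $\RHom(P,P)$. By Nakayama's lemma it is concentrated
in degree $0$ near $1$. So $\Hom(P,Q)\to\End(P)$ is surjective. Thus $P$ is a direct summand of
$Q$, and hence of a coherent equivariant subcomplex $G\subset Q$.

Decompose $G$ into indecomposables in the equivariant derived category. The non-equivariant
endomorphism algebra of each summand is a finite-dimensional $\rM$-graded algebra whose part of
degree zero is local. Such an algebra is local~\cite{GG}. By the Krull--Schmidt theorem, $P$ is
isomorphic to one of the summands.
\end{proof}

For the rest of the section, $\beta$ is a generator of $\Br(X)\ne0$.

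Consider the bundle $\cP_{n,0}$ that~\cite[Theorem~3.9]{KKS} attaches to the last block
of~\cite[Proposition~5.6]{KKS}. It is equivariant by Lemma~\ref{lem:equivariant}. It is left
orthogonal to all the sheaves $\cO_E(b_E-1)$, where the collection $(b_E)$ represents
$-\varepsilon_1$. So its restriction to each $E$ is a sum of copies of $\cO_E(b_E)$. A suitable
tensor power $\widetilde\cV$ therefore gives an equivariant Azumaya algebra
$\cR=\pi_*\mathcal End(\widetilde\cV)$ of class $\beta$. We take $\Db(X,\beta)=\Db(X,\cR)$.

By~\cite[Lemma~2.5]{KKS}, over $U_i$ we have $\widetilde\cV\cong\pi^*\cV_i\otimes\mathcal L_i$ for
an equivariant vector bundle $\cV_i$ on $U_i$ and an equivariant line bundle $\mathcal L_i$. The
classes of the $\mathcal L_i$ form an element $l\in\bigoplus\Cl(U_i)$ with $\rB(l)=\beta$. For
$F\in\Db(X,\beta)$ we put
\[
F_i=F|_{U_i}\otimes_\cR\cV_i\in\Db(U_i).
\]
This is restriction followed by a Morita equivalence. The rank of $F$, and its properties at
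$p_i$, are by definition those of $F_i$.

\subsection{The fixed point of a component}

The following property is known for all Golod rings, see~\cite{ABS,AINS}. In our case the proof is
short.

\begin{lemma}\label{lem:friendly}
Let $F,G$ be bounded complexes of finitely generated modules over the local ring of a rational
surface singularity. Then $\Ext^j(F,G)=0$ for $j\gg0$ if and only if $F$ is perfect or $G$ has
finite injective dimension.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, the embedding dimension exceeds the multiplicity
by one~\cite{Art}. So the quotient $A$ by two general elements of the maximal ideal has radical of
square zero. Let $F_A,G_A$ be the derived reductions. By the Koszul complex,
$\RHom_A(F_A,G_A)$ is bounded. If $F$ is not perfect, a high syzygy of $F_A$ is a nonzero sum of
copies of $\Bbbk$. Then $\RHom_A(\Bbbk,G_A)\cong\RHom(\Bbbk,G)[2]$ is bounded.
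\end{proof}

Since $X$ is smooth away from the fixed points, for $F,G\in\Db(X,\beta)$ we have
\begin{equation}\label{eq:localglobal}
\Ext^j(F,G)=\bigoplus_i\Ext^j_{U_i}(F_i,G_i)\qquad\text{for }j\gg0.
\end{equation}
Define homomorphisms $\theta,\theta'\colon\rG_0(X,\beta)\to\bigoplus\Cl(U_i)$ by
\[
\theta(F)=(c_1(F_i))_i,\qquad\theta'(F)=\theta(F)-\rk(F)\res(K_X).
\]
If $F$ is perfect at $p_i$, the $i$th entry of $\theta(F)$ vanishes. If $F$ has finite injective
dimension at $p_i$, then $\RHom(F_i,\omega_{U_i})$ is perfect, so the $i$th entry of $\theta'(F)$
vanishes. On the smooth locus put $F^\circ=F\otimes_\cR\widetilde\cV$. Then
$\theta(F)=\res c_1(F^\circ)-\rk(F)\,l$, and so
\begin{equation}\label{eq:Btheta}
\rB(\theta(F))=\rB(\theta'(F))=-\rk(F)\,\beta.
\end{equation}

For a subcategory $\cC$, let $I_+(\cC)$ be the set of $i$ such that some object of $\cC$ is not
perfect at $p_i$. Let $I_-(\cC)$ be the set of $i$ such that some object of $\cC$ has infinite
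injective dimension at $p_i$.

\begin{proposition}\label{prop:point}
In the situation of Theorem~\textup{\ref{thm:B}}, let $R\in\cA$ correspond to the simple module.
There is an index $i$ such that
\[
\{1,\dots,n\}=I_-(\cB)\sqcup\{i\}\sqcup I_+(\cC).
\]
The object $R$ is perfect at the points of $I_-(\cB)$ and has finite injective dimension at the
points of $I_+(\cC)$. At $p_i$ it has neither property. Moreover, $\rk R\ne0$.
\end{proposition}

\begin{proof}
Every line bundle on the smooth locus is $F^\circ$ for some $F$. So the images of $\theta$ and
$\theta'$ contain $\res(D)-l$ for all $D\in\Cl(X)$. Since $\beta$ is a generator, both maps are
surjective by~\eqref{eq:br}. Fix a prime $\ell$ dividing $d$. Modulo $\ell$ the source and the
target both have dimension $n$. So $\theta$ and $\theta'$ are isomorphisms modulo $\ell$.

Consider any decomposition $\Db(X,\beta)=\langle\cB',\cC'\rangle$, and let $n_-,n_+$ be the ranks
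of the Grothendieck groups of its components. Injectivity of $\theta'$ and $\theta$ modulo $\ell$
gives $|I_-(\cB')|\ge n_-$ and $|I_+(\cC')|\ge n_+$. The two sets are disjoint by
Lemma~\ref{lem:friendly} and~\eqref{eq:localglobal}. As $n_-+n_+=n$, they are complementary and
both inequalities are equalities.

Apply this with $(\cB',\cC')$ equal to $(\cB,\langle\cA,\cC\rangle)$ and to
$(\langle\cB,\cA\rangle,\cC)$. Since $\cA$ is generated by $R$ and has Grothendieck group $\Z$, we
get all the assertions except the last.

If $\rk R=0$, then $\theta(R)$ lies in $\Cl(U_i)$. By~\eqref{eq:Btheta} it lies in the kernel of
the surjection $\rB\colon\Z/r_i\to\Z/d$, so it is divisible by $\ell$. This is impossible, because
$[R]$ belongs to a basis of $\rG_0(X,\beta)$.
\end{proof}

\section{Local models of cyclic quotient singularities}\label{sec:local}

This section is concerned with a single affine chart. We isolate the properties that a component
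retains after restriction to the chart, and show that they determine the algebra and, in the
non-Gorenstein case, the generator.

\subsection{Notation and statement}

Let $S=\Bbbk[t_1,t_2]^{\mu_r}$ be the ring of the singularity $\frac1r(1,a)$, where $0<a<r$ and
$\gcd(a,r)=1$. Let $C$ and $C'$ be the curves $t_1=0$ and $t_2=0$ in $U=\operatorname{Spec}S$. We
now write $\rM$ multiplicatively, as the group of monomials $t_1^it_2^j$ with $i+aj\equiv0$ modulo
$r$. Define $0<b<r$ by $ab\equiv-1$, and put
\[
x=t_1^r,\qquad y=t_2^r,\qquad z=t_1t_2^b.
\]
The ring $S$ is Gorenstein exactly when $b=1$.

All gradings are by $\rM$, and we call degrees in $\rM$ {\sf weights}. We write $\gr A$ for the
category of finitely generated graded $A$-modules, and $mF$ for the twist of $F$ that multiplies
weights by $m$. The groups $\Ext^i$ are the ungraded ones, with their induced gradings.

\begin{definition}\label{def:model}
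A {\sf local model} consists of a local finite-dimensional graded algebra $K\ne\Bbbk$ and a
triangulated functor $\gamma\colon\Db(\gr K)\to\Db(\gr S)$ commuting with twists, such that:
\begin{itemize}
\item[(a)] for $N,N'\in\gr K$ the map $\Ext^i_K(N,N')\to\Ext^i_S(\gamma N,\gamma N')$ is bijective
for $i\gg0$;
\item[(b)] for some $W$ there is a morphism $\gamma W\to\Bbbk$ whose cone has finite injective
dimension.
\end{itemize}
\end{definition}

Fix a local model and put $R=\gamma(\Bbbk)$, $P=\gamma(K)$, $I=\gamma(K^*)$. Since
$\Ext^i_K(\Bbbk,\Bbbk)\ne0$ for all $i\ge0$, the complex $R$ is neither perfect nor of finite
injective dimension. By (a) and Lemma~\ref{lem:friendly}, $P$ is perfect and $I$ has finite
injective dimension.

\begin{theorem}\label{thm:local}
$(i)$ If $S$ is Gorenstein, then $K\cong\Bbbk[z]/z^r=K(r,r-1)$.

\noindent$(ii)$ Suppose that $S$ is not Gorenstein and that $R$ is nonzero at the generic point.
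Then $R$ is a shift of $\cO(-C)$ or of $\cO(-C')$, and $K$ is isomorphic to $K(r,a)$ or to its
opposite.
\end{theorem}

The proof occupies the rest of the section.

\subsection{The weights of the algebra}

The algebra $\bar S=S/(x,y)$ has as a basis the set $\Pi$ of the $r$ monomials
$t_1^it_2^j\in\rM$ with $0\le i,j<r$. For $F\in\Db(\gr S)$ let $\bar F=F\otimes_S\bar S$. It is
computed by the Koszul complex $\mathrm{Kos}(x,y)$, so it lies in $\Db(\gr\bar S)$, and
\begin{equation}\label{eq:koszul}
\RHom_{\bar S}(\bar F,\bar G)\cong\RHom_S(F,G)\otimes_S\mathrm{Kos}(x,y).
\end{equation}
If $F$ has finite injective dimension over $S$, then $\bar F$ has finite injective dimension over
$\bar S$; that is, $\bar F^*$ is perfect.

Let $\ch$ denote the alternating sum of the characters of the cohomology of a complex, and let
$(-)^\vee$ be the involution of $\Z[\rM]$ that inverts monomials. Put
\[
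\Delta=\ch\bar S=\sum_{m\in\Pi}m,\qquad h=\ch\bar R.
\]

\begin{lemma}\label{lem:character}
We have $\ch K=\Delta$, and $hh^\vee\equiv(1-x)(1-y)$ modulo $\Delta^\vee$.
\end{lemma}

\begin{proof}
Fix an injective homomorphism $\lambda\colon\rM\to\mathbb R$ that is positive on $x$ and $y$. Let
$\mathfrak m$ be the ideal of the vertex. The complex $\RHom_S(R,R)$ is bounded away from the
vertex, so $\Ext^i_S(R,R)=\Ext^i_S(R,\mathrm R\Gamma_{\mathfrak m}R)$ for $i\gg0$. The local
cohomology of $R$ is artinian, so $\lambda$ is bounded above on its weights. On the generators of
the $i$th term of the minimal resolution of $R$, the function $\lambda$ tends to $+\infty$. By (a)
it follows that $\lambda$ tends to $-\infty$ on the weights of $\Ext^i_K(\Bbbk,\Bbbk)$.

We may therefore take Euler characteristics in the ring of series that have finitely many terms in
each region $\lambda\ge\mathrm{const}$. Put $\kappa=\ch K$. Minimal resolutions show that
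$\RHom_K(\Bbbk,\Bbbk)$ and $\RHom_{\bar S}(\bar R,\bar R)$ have Euler characteristics
$1/\kappa^\vee$ and $hh^\vee/\Delta^\vee$. By~\eqref{eq:koszul} and (a),
\begin{equation}\label{eq:euler}
\frac{hh^\vee}{\Delta^\vee}-\frac{(1-x)(1-y)}{\kappa^\vee}\in\Z[\rM].
\end{equation}
So $\kappa^\vee$ divides $(1-x)(1-y)\Delta^\vee$. The elements $1-x$ and $1-y$ are prime, as $x$ and
$y$ are primitive in $\rM$. They do not divide $\kappa^\vee$, whose coefficients have positive sum.
Hence $\kappa$ divides $\Delta$.

By (b) we have $(1-x)(1-y)\equiv h\ch W$ modulo $\Delta^\vee$. Also
$\kappa^\vee h=\ch\bar I$ is divisible by $\Delta^\vee$. So $\Delta^\vee$ divides
$(1-x)(1-y)\kappa^\vee$, and as before $\Delta$ divides $\kappa$. Thus $\kappa=m_0\Delta$ for a
monomial $m_0$.

Now $m_0$ minimizes $\lambda$ among the weights of $K$. Let $m_1$ minimize $\lambda$ among the
weights of the generators of all terms of the minimal resolution of the $K$-module $\Bbbk$; it
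exists by the first paragraph. In weight $m_0m_1$ this resolution is nonzero. Its differential
vanishes there, because only matrix entries of weight $1$ could contribute, and the weight $1$ part
of $K$ is $\Bbbk$. So $m_0m_1=1$. Since $\lambda(m_0)\le0$ and $\lambda(m_1)\le0$, we get $m_0=1$.
The congruence now follows from~\eqref{eq:euler}.
\end{proof}

\begin{lemma}\label{lem:truncated}
Let $A$ be a graded algebra with $\ch A=1+z+\dots+z^{c-1}$, where $c\ge2$. If
$\Ext^{i+2}_A(\Bbbk,\Bbbk)\cong z^{-c}\Ext^i_A(\Bbbk,\Bbbk)$ for $i\gg0$, then
$A\cong\Bbbk[z]/z^c$.
\end{lemma}

\begin{proof}
Let $f\ne0$ have weight $z$, and let $e\le c$ be minimal with $f^e=0$. The subalgebra
$\Bbbk[f]/f^e$ maps isomorphically onto the quotient of $A$ by the weights $z^j$, $j\ge e$. So it is
a retract of $A$, and $z^{-ei}$ is a weight of $\Ext^{2i}_A(\Bbbk,\Bbbk)$ for every $i$. The
periodicity forces $e=c$.
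\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:local}}$(i)$]
Here $S=\Bbbk[x,y,z]/(xy-z^r)$ and $\Delta=1+z+\dots+z^{r-1}$. Minimal resolutions over this
hypersurface are eventually $2$-periodic up to a twist by $z^r$. By (a) and
Lemma~\ref{lem:character}, Lemma~\ref{lem:truncated} applies to $K$.
\end{proof}

\subsection{Extreme layers}

From now on we are in case $(ii)$. Put $b'=r-a$. Then $b,b'\ge2$ and $bb'=1+rJ$ with $J\ge1$.
Define homomorphisms $\xi,\xi'\colon\rM\to\Z$ by
\[
\xi(t_1^it_2^j)=(bi-j)/r,\qquad\xi'(t_1^it_2^j)=(b'j-i)/r.
\]
The values of $(\xi,\xi')$ on $x$, $y$, $z$ are $(b,-1)$, $(-1,b')$, $(0,J)$. Exchanging $t_1$ with
$t_2$ exchanges $(\xi,b,x)$ with $(\xi',b',y)$, so each statement below has a symmetric
counterpart. Put $c=\lceil r/b\rceil\ge2$. Since $cb\ge r+1$, we have $cbJ\ge bb'$, that is,
\begin{equation}\label{eq:cJ}
cJ\ge b'.
\end{equation}

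The $j$th {\sf layer} $F_{[j]}$ of a graded complex $F$ is its part with $\xi=j$. We call a layer
zero if it is acyclic. For $t_1^it_2^j\in\Pi$ we have $\xi=\lfloor bi/r\rfloor$. So $\bar S$ lies
in layers $0,\dots,b-1$, and
\[
\Lambda:=\bar S_{[0]}=\Bbbk[z]/z^c.
\]
The highest layer $\bar S_{[b-1]}$ has basis $xyz^{-1},\dots,xyz^{-(c-1)}$. Up to twist it is the
module $\Lambda/z^{c-1}$, which is not free. This is the consequence of the non-Gorenstein
hypothesis on which the proof rests. By Lemma~\ref{lem:character}, $K$ has the same weights as
$\bar S$. We put $K'=K_{[0]}$ and regard it as a quotient of~$K$.

\begin{lemma}\label{lem:layer}
Let $A$ be $K$ or $\bar S$. Suppose that $F\in\Db(\gr A)$ has no layers below $0$ and that
$G\in\Db(\gr A)$ has no layers above $w$. Then $\RHom_A(F,G)$ has no layers above $w$, and its
layer $w$ is $\RHom_{A_{[0]}}(F_{[0]},G_{[w]})$.
\end{lemma}

\begin{proof}
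Resolve $F$ by free modules generated in nonnegative layers. Layer $0$ of this resolution is a
free resolution of $F_{[0]}$. Replace $G$ by its quotient by the acyclic subcomplex $\xi>w$. The
claim now holds for the complex of homomorphisms itself.
\end{proof}

We recall some facts about $\Lambda$. The quotient of $\Db(\Lambda\md)$ by perfect complexes is
the stable module category. Its indecomposables are the $\Lambda/z^e$ with $0<e<c$. For $i\gg0$ the
group $\Ext^i_\Lambda(Y,Y')$ depends only on the stable classes of $Y$ and $Y'$, and
\begin{equation}\label{eq:min}
\dim\Ext^i_\Lambda(\Lambda/z^e,\Lambda/z^f)=\min(e,f,c-e,c-f)\qquad(i>0).
\end{equation}
In the graded stable category the double syzygy $\Omega^2$ is the twist by $z^c$.

After twisting $\gamma$ we may assume that the lowest nonzero layer of $\bar R$ is layer $0$. Let
layer $w$ be the highest. For bounded complexes $N$ of $K'$-modules lying in layer $0$, define
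triangulated functors with values in $\Db(\gr\Lambda)$ by
\[
\Phi_-(N)=(\overline{\gamma N})_{[0]},\qquad\Phi_+(N)=(\overline{\gamma N})_{[w]},
\qquad\text{and put}\quad Y_\pm=\Phi_\pm(\Bbbk).
\]
If $N$ is a nonzero module, then $\Phi_\pm(N)$ is an iterated extension of twists of $Y_\pm$. So it
has the same highest and lowest cohomological degrees as $Y_\pm$, and its top cohomology surjects
onto a twist of that of $Y_\pm$.

Let $L_+$ be the highest layer of $K$ and $L_-$ the lowest layer of $K^*$, both twisted into
layer~$0$. They are $K'$-modules of dimension $c-1$. Filter $K$ and $K^*$ by their layers. This
shows that, up to twist, the lowest and highest layers of $\bar P$ are $\Phi_-(K')$ and
$\Phi_+(L_+)$, and the lowest layer of $\bar I$ is $\Phi_-(L_-)$.

\begin{lemma}\label{lem:nonperfect}
The complex $\Phi_-(K')$ is perfect. There are nonzero bounded minimal complexes $F_\pm$ of free
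$\Lambda$-modules such that
\[
\Phi_+(L_+)\cong F_+\otimes_\Lambda\Lambda/z^{c-1},\qquad
\Phi_-(L_-)^*\cong F_-\otimes_\Lambda\Lambda/z^{c-1}.
\]
In the stable category $\Phi_\pm(L_\pm)$ is a sum of $f_\pm$ shifts of $\Bbbk$, where $f_\pm$ is
the total rank of~$F_\pm$. In particular, $Y_+$ and $Y_-$ are not perfect.
\end{lemma}

\begin{proof}
Represent $\bar P$ by a bounded minimal complex of free $\bar S$-modules. Its lowest layer is a
minimal complex of free $\Lambda$-modules. Its highest layer is
$F_+\otimes_\Lambda\bar S_{[b-1]}$, where $F_+$ is the highest layer of
$\bar P\otimes_{\bar S}\Lambda$. Neither is acyclic, by minimality. The same argument applies to the
perfect complex $\bar I^*$.

Tensor the sequence $0\to\Bbbk\to\Lambda\to\Lambda/z^{c-1}\to0$ with $F_\pm$. We see that
$F_\pm\otimes\Lambda/z^{c-1}$ is stably isomorphic to $F_\pm\otimes\Bbbk[1]$, which has zero
differential. Finally, if $Y_\pm$ were perfect, then $\Phi_\pm(L_\pm)$ would be perfect too.
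\end{proof}

\begin{lemma}\label{lem:width}
We have $w=b$ and $K'\cong\Bbbk[z]/z^c$. For $K'$-modules $N,N'$ in layer $0$,
\begin{equation}\label{eq:compare}
\Ext^i_\Lambda(\Phi_-N,\Phi_+N')\cong x\Ext^{i+1}_{K'}(N,N')\qquad\text{for }i\gg0.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $i$th cohomology of~\eqref{eq:koszul} for $F=\gamma N$, $G=\gamma N'$ and $i\gg0$. By
Lemma~\ref{lem:layer} it has no layers above $w$, and its layer $w$ is the left side
of~\eqref{eq:compare}.

On the other hand, by (a) and Lemma~\ref{lem:layer}, for $j\gg0$ the module $\Ext^j_S(F,G)$ has no
positive layers, and its layer $0$ is $\Ext^j_{K'}(N,N')$. The generators of the Koszul complex have
weights $1,x,y,xy$, in layers $0,b,-1,b-1$. So the same cohomology group has no layers above $b$,
and its layer $b$ is the right side of~\eqref{eq:compare}.

For $N=N'=\Bbbk$ both sides are nonzero: the left by Lemma~\ref{lem:nonperfect}
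and~\eqref{eq:min}, the right because $K'\ne\Bbbk$. Hence $w=b$, and~\eqref{eq:compare} follows.
It shows that Lemma~\ref{lem:truncated} applies to $K'$.
\end{proof}

Together with its symmetric counterpart, the lemma gives
\begin{equation}\label{eq:box}
|\xi(m_2/m_1)|\le b,\qquad|\xi'(m_2/m_1)|\le b'
\end{equation}
for any two weights $m_1,m_2$ of $H^\bullet(\bar R)$.

\begin{lemma}\label{lem:modules}
Each of $Y_+$ and $Y_-$ is a shift of an indecomposable non-free $\Lambda$-module.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:width}, $\Ext^i_\Lambda(Y_-,Y_+)$ is one-dimensional for $i\gg0$. So
by~\eqref{eq:min} both complexes are stably indecomposable.

The module $L_+$ has dimension $c-1$, so it has no free summands. Hence the number of its
indecomposable summands is
\[
\dim\Ext^{i+1}_{K'}(\Bbbk,L_+)=\dim\Ext^i_\Lambda(Y_-,\Phi_+L_+)=f_+\qquad(i\gg0).
\]
The images of these summands under $\Phi_+$ all have the same top cohomological degree $q$. So
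$H^q(F_+\otimes\Lambda/z^{c-1})$ needs at least $f_+$ generators. It is a quotient of the top term
$F_+^q$, so $F_+$ has no other terms. Thus $\Phi_+(L_+)$ is concentrated in degree $q$ and is killed
by $z^{c-1}$. The same then holds for $Y_+$. Being stably indecomposable and without free summands,
$Y_+$ is indecomposable.

For $Y_-$ apply the same argument to $\Phi_-(L_-)^*$, using
$\dim\Ext^{i+1}_{K'}(L_-,\Bbbk)=\dim\Ext^i_\Lambda(\Phi_-L_-,Y_+)=f_-$.
\end{proof}

After shifting $\gamma$ we may assume that $Y_-$ is a module in cohomological degree $0$. Its
weights are $m,mz,\dots,mz^{e-1}$ for some monomial $m$ and some $0<e<c$.

\begin{lemma}\label{lem:position}
The complex $Y_+$ is a module in degree $0$, with weights $xmz^{-1},\dots,xmz^{-(c-e)}$.
\end{lemma}

\begin{proof}
Put $R'=R\otimes_SS/y$. The ring $S/y$ has no negative layers, and its layer $0$ is $\Lambda$. The
triangle $xR'\to R'\to\bar R$ shows that $R'$ has no negative layers and that $R'_{[0]}=Y_-$. In
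layer $b$ it becomes
\[
xY_-\xrightarrow{\ \iota\ }R'_{[b]}\longrightarrow Y_+\xrightarrow{\ \delta\ }xY_-[1].
\]

We first show that $\delta$ is a stable isomorphism. Let $\eta$ generate
$\Ext^2_{K'}(\Bbbk,\Bbbk)$. Its cone is perfect over $K'$, and $\Phi_-(K')$ is perfect. So
$\Phi_-(\eta^i)$ is a stable isomorphism for all $i$. The class
$x\cdot\gamma(\eta^i)\in\Ext^{2i}_S(R,R)$ lies in layer $b>0$, so it vanishes for $i\gg0$. Reducing
modulo $y$, we get $\iota\circ\Phi_-(\eta^i)=0$, with shifts and twists understood. Hence $\iota$ is
stably zero, and $\delta$ is stably a split epimorphism. As $Y_+$ is indecomposable, the claim
follows.

Write $Y_+=H[-q]$ with $H$ a module. Since $\delta\ne0$ we have $q\ge-1$, and
$H\cong\Omega^{-q-1}(xY_-)$. For $q=0$ this is the assertion of the lemma.

If $q\ge1$, then $H$ has a weight $xmz^{-j}$ with $j\ge c$. By~\eqref{eq:cJ} we have
$\xi'(xz^{-j})=-1-jJ<-b'$. This contradicts~\eqref{eq:box}.

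If $q=-1$, then $\delta$ is a stable isomorphism of indecomposable non-free modules, hence an
isomorphism. So $R'_{[b]}=0$. Since $\bar R$ has no layers above $b$, we get $R'_{[jb]}=0$ for all
$j\ge1$. Thus layer $0$ of $R'[x^{-1}]$ vanishes. Now
$S[x^{-1}]=\Bbbk[x^{\pm1},t_1^{b'}t_2]$, so every object of $\Db(\gr S[x^{-1}])$ is a sum of shifts
of free modules and torsion modules. As $R$ is nonzero at the generic point, $R[x^{-1}]$ has a free
summand. Hence $R'[x^{-1}]$ has, up to shift and twist, the summand $(S/y)[x^{-1}]$. All layers of
this module are nonzero, because $\lfloor bi/r\rfloor$ takes every integer value. This is a
contradiction.
\end{proof}

\subsection{The generator}

\begin{proposition}\label{prop:generator}
The complex $R$ is isomorphic to $\cO(-C)$ or to $\cO(-C')$.
\end{proposition}

\begin{proof}
We claim that no two weights $m_1,m_2$ of $H^\bullet(\bar R)$ have a ratio
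$m_2/m_1=x^\alpha y^{\alpha'}\ne1$. By~\eqref{eq:box} we would have $|\alpha b-\alpha'|\le b$ and
$|\alpha'b'-\alpha|\le b'$. Up to inversion, the ratio is then $x$, $y$, or $(xy)^\alpha$ with
$\alpha\ge1$.

If $m_\pm$ are weights of $Y_\pm$, then $m_+/m_-=xz^{-j}$ with $j\ge1$ by
Lemma~\ref{lem:position}. This excludes the ratio $x$, and by symmetry the ratio $y$. It also gives
$\xi'(m_-/m_+)\ge2$. For the ratio $(xy)^\alpha$ we have $\xi(m_2/m_1)\ge b-1$. So $m_1$ is a weight
of $Y_-$ or $m_2$ is a weight of $Y_+$. As $\xi'(m_2/m_1)\ge b'-1$, we get $\xi'(m_2/m_+)>b'$ in the
first case and $\xi'(m_-/m_1)>b'$ in the second. Both contradict~\eqref{eq:box}, and the claim is
proved.

The minimal free resolution of $R$ over $\Bbbk[x,y]$ has $H^\bullet(\bar R)$ as its space of
generators. By the claim its differential is zero. So $H^\bullet(R)$ is free over $\Bbbk[x,y]$, and
hence reflexive over $S$. Its rank is the dimension of any weight space of
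$H^\bullet(R)[x^{-1},y^{-1}]$. In weight $m$ this dimension is $1$, again by the claim. Thus $R$ is
a reflexive module of rank one.

Such a module is a monomial multiple of the span $S_u$ of the $t_1^it_2^j$ with $i,j\ge0$ and
$i+aj\equiv u$, for some $u\in\Z/r$. Let $h_u$ be the sum of those monomials of $S_u$ with
$i,j<r$. Then $hh^\vee=h_uh_u^\vee$ and $\Delta=h_0$. Let $\zeta$ be a primitive $r$th root of
unity, and substitute $t_1=e^\sigma$, $t_2=\zeta^ae^\tau$ with formal variables $\sigma,\tau$. Each
value of $i$, and each value of $j$, occurs once in $h_u$. So the leading terms are
\[
h_u=r\Big(\frac{\zeta^u\sigma}{\zeta^{-1}-1}+\frac{\tau}{\zeta^a-1}\Big)+\cdots,\qquad
h_u^\vee=-r\Big(\frac{\zeta^{-u}\sigma}{\zeta-1}+\frac{\tau}{\zeta^{-a}-1}\Big)+\cdots,
\]
and $(1-x)(1-y)=r^2\sigma\tau+\cdots$. The linear part of $\Delta^\vee$ vanishes at
$(\sigma,\tau)=(\zeta-1,1-\zeta^{-a})$. By Lemma~\ref{lem:character}, so does the quadratic part of
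$h_uh_u^\vee-(1-x)(1-y)$. This says
\[
0=(\zeta^{-a}-\zeta^{u+1})(1-\zeta^{-u})-(\zeta-1)(1-\zeta^{-a})
=(1-\zeta^{u+1})(1-\zeta^{-u-a}).
\]
So $u=-1$ or $u=-a$. Finally, $t_1S_{-1}$ and $t_2S_{-a}$ are the ideals of $C$ and $C'$.
\end{proof}

\subsection{The algebra}

We identify $K$ by extending $P$ to a compactification on which the results of~\cite{KKS} apply.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:local}}$(ii)$]
By Proposition~\ref{prop:generator} and symmetry, we may assume after a twist that $R$ is the ideal
of $C'$. Then $\gamma$ is an exact functor on modules, and $P$ is a graded $K$--$S$-bimodule with
$\gamma N=N\otimes_KP$. The $S$-module $P$ is perfect and is an extension of $r$ copies of $R$. So
it is free of rank $r$.

Let $v,v'$ be the ray generators of $C,C'$. Choose a projective toric surface $Z\supset U$ that is
smooth away from the vertex of $U$ and has $-v$ as a ray. Put $R_Z=\cO(K_Z+\overline C)$, so that
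$R_Z|_U=R$. By~\cite[Proposition~6.6 and Corollary~6.10]{KKS} there is a fully faithful functor
$\Db(A\md)\to\Db(Z)$ sending $\Bbbk$ to $R_Z$, where $A$ is $K(r,a)$ or its opposite.

Write $U_\rho$ for the chart of a ray $\rho$. The rays $v,v',-v$ cut the fan into three parts. They
give a covering $Z=U\cup V\cup V'$ with $U\cap V=U_v$, $U\cap V'=U_{v'}$ and $V\cap V'=U_{-v}$. On
$U_v$ and on $U_{v'}$, lift a homogeneous generator of $R$ to $P$. This gives graded $K$-linear
isomorphisms $P\cong K\otimes R_Z$ on both charts. On the torus they differ by right multiplication
by a unipotent element
\[
g=1+\sum_{m\in\Pi\setminus\{1\}}g_m\otimes m^{-1},
\]
where $g_m\in K$ has weight $m$. Each $m^{-1}$ is regular on $U_{-v}$. So $g$ glues $P$,
$K\otimes R_Z|_V$ and $K\otimes R_Z|_{V'}$ to a vector bundle $\cP$ on $Z$ with a faithful action
of $K$.

A maximal chain of two-sided ideals of $K$ filters $\cP$ with $r$ factors $R_Z$. Hence $\cP$ is the
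image of an $A$-module $N$ of dimension $r$. As $\cP$ is locally free, $\Ext^i_A(N,\Bbbk)=0$ for
$i>2$. Since $A$ is local and finite-dimensional, $N$ is free. By~\cite[Lemma~3.13]{KKS} we have
$\dim A=r$, so $N\cong A$. We obtain an embedding $K\to\End(\cP)=A$ of algebras of the same
dimension.
\end{proof}

\section{Application to toric surfaces}\label{sec:application}

We now return to the projective surface $X$ and combine the two preceding sections.

\subsection{From components to local models}

\begin{proposition}\label{prop:model}
In the situation of Proposition~\textup{\ref{prop:point}}, there is a local model $(K,\gamma)$ on
$U_i$ with $\gamma(\Bbbk)\cong R_i$.
\end{proposition}

\begin{proof}
Let $P\in\cA$ correspond to the free module $K$. By Lemma~\ref{lem:equivariant} we may take $P$ to
be equivariant, and this grades $K=\End(P)$. Since $\RHom(P,P)$ is concentrated in degree~$0$,
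derived Morita theory~\cite{Kel} gives a functor $\tilde\gamma=-\otimes_KP$. It goes from the derived
category of graded $K$-modules to that of equivariant quasi-coherent $\cR$-modules, and is left
adjoint to the graded $\RHom(P,-)$.

Let $N\in\gr K$, and let $F^{(j)}$ be the part in degrees $[-j,0]$ of its minimal resolution. Then
$\tilde\gamma F^{(j)}$ lies in $\cA$ and $\RHom(P,\tilde\gamma F^{(j)})=F^{(j)}$. So for $j\ge1$
there is a triangle
\[
N''[j]\to\tilde\gamma F^{(j)}\to N'
\]
in which $N'\in\cA$ corresponds to $N$ and $N''\in\cA$ corresponds to some module. Objects
corresponding to modules are iterated extensions of $R$, so their cohomology sheaves lie in a fixed
range of degrees. The cone of $\tilde\gamma F^{(j)}\to\tilde\gamma N$ lies in degrees tending to
$-\infty$. Truncating, we get $\tilde\gamma N\cong N'$, compatibly with the maps from
$\tilde\gamma F^{(j)}$ for $j\gg0$. Thus $\tilde\gamma N$ is bounded and coherent, and
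$N\to\RHom(P,\tilde\gamma N)$ is an isomorphism. So $\tilde\gamma$ is fully faithful on
$\Db(\gr K)$, and $\tilde\gamma(\Bbbk)\cong R$.

Put $\gamma N=(\tilde\gamma N)_i$. By Proposition~\ref{prop:point} and Lemma~\ref{lem:friendly},
only $U_i$ contributes to~\eqref{eq:localglobal} for objects of $\cA$, and its contribution to
$\Ext^\bullet(R,R)$ is unbounded. This proves (a) and shows that $K\ne\Bbbk$. It also follows that
$P$ is perfect at $p_i$.

Let $G$ be the equivariant $\cR$-module supported at $p_i$ with $G_i=\Bbbk$. Then $W=\RHom(P,G)$ is
bounded. The cone $G'$ of $\tilde\gamma W\to G$ satisfies $\RHom(P,G')=0$, and so $\RHom(R,G')=0$ by
adjunction. Since $R$ is not perfect at $p_i$, Lemma~\ref{lem:friendly} shows that $G'$ has finite
injective dimension there. This proves (b).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:B}}]
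Take the point $p_i$ of Proposition~\ref{prop:point}. Since $\rk R\ne0$, assertions (1) and (2)
follow from Proposition~\ref{prop:model} and Theorem~\ref{thm:local}. We also have
$I_+(\langle\cA,\cC\rangle)=\{i\}\sqcup I_+(\cC)$. By descending induction, for a component
of~\eqref{eq:main} the set $I_+(\cC)$ consists of the points attached to the later components. So
distinct components have distinct points. Finally, $s=\rk\rG_0(X,\beta)=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}}]
Existence for special classes is~\cite[Theorem~5.9]{KKS}. Conversely, suppose
that~\eqref{eq:main} exists. Then $\rG_0(X,\beta)$ is free, so $\beta$ is a generator. If
$\Br(X)=0$ there is nothing to prove. If $X$ is Gorenstein, we apply Lemma~\ref{lem:special}.

Otherwise let $\cA$ be the last component whose point $p_i$ is not Gorenstein. The canonical class
is trivial at the points of $I_+(\cC)$, so $\theta(R)\in\Cl(U_i)$ by
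Proposition~\ref{prop:point}. By Theorem~\ref{thm:B}(2) we have $\rk R=\pm1$, and $\theta(R)$ is
$\pm[C_i]$ or $\pm[C_{i+1}]$. Now~\eqref{eq:Btheta} gives $\beta=\pm\varepsilon_i$ or
$\beta=\pm\varepsilon_{i+1}$.
\end{proof}

If no fixed point is Gorenstein, a single local component at either end already forces $\beta$ to be
special.

\begin{corollary}\label{cor:nonlocal}
Suppose that no fixed point of $X$ is Gorenstein, and let $\beta$ be a non-special generator of
$\Br(X)$. Then no left or right admissible subcategory of $\Db(X,\beta)$ is equivalent to the
bounded derived category of a local finite-dimensional algebra.

If moreover $X$ has Picard rank one, then $\Db(X,\beta)$ has no semiorthogonal decomposition into two
or more bounded derived categories of nonzero finite-dimensional algebras, local or not.
\end{corollary}

\begin{proof}
Such a subcategory gives a decomposition as in Theorem~\ref{thm:B} with $\cC=0$ or $\cB=0$. In the
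first case $\theta(R)$ lies in $\Cl(U_i)$, and in the second $\theta'(R)$ does. By
Theorem~\ref{thm:B}(2) this element is $\pm[C_i]$ or $\pm[C_{i+1}]$, and $\rk R=\pm1$. So $\beta$ is
special by~\eqref{eq:Btheta}, a contradiction.

In Picard rank one, $\rG_0(X,\beta)$ has rank $3$. So the first or the last algebra would have only
one simple module, and would be Morita equivalent to a local algebra.
\end{proof}

\subsection{Examples}

\begin{example}
Let $X$ be the quotient of $\P^1\times\P^1$ by the diagonal action of $\mu_d$, $d\ge2$. Its rays are
$\pm(1,0)$ and $\pm(1,d)$, and $\Br(X)\cong\Z/d$. By Lemma~\ref{lem:special} the only special classes
are $\pm\varepsilon_1$. So every generator admits~\eqref{eq:main} if and only if
$d\in\{2,3,4,6\}$. The proportion of generators that admit~\eqref{eq:main} tends to zero as $d$
grows.
\end{example}

\begin{example}
Let $X=\P^2/\mu_{11}$, with weights $(0,1,3)$. Its fixed points have types $\frac1{11}(1,3)$,
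$\frac1{11}(-1,2)$ and $\frac1{11}(-3,-2)$, and none is Gorenstein. The group $\Br(X)\cong\Z/11$ has
ten generators, of which at most six are special. Both parts of Corollary~\ref{cor:nonlocal} apply
to the others.
\end{example}

\end{document}
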